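\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dmr}{\mathfrak{dmr}_{0}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\krv}{\mathfrak{krv}_{2}^{+}}
\newcommand{\grt}{\mathfrak{grt}_{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Two-generator subalgebras]{Two-generator subalgebras of the double shuffle and Kashiwara--Vergne Lie algebras}
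\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double shuffle Lie algebra and the Kashiwara--Vergne Lie algebra (without its element of weight one) are conjectured to be free. We prove the two-generator case: any two linearly independent elements generate a free Lie algebra. We prove the same for the linearized double shuffle Lie algebra, which is not free because of the period polynomial relations.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Rac}, Racinet showed that the solutions of the double shuffle equations modulo products form a Lie algebra $\dmr$. It is conjectured to be free, with one generator in each odd weight $\geq3$. This is the Lie algebra form of the conjecture that the regularized double shuffle relations \cite{IKZ} give all relations among motivic multiple zeta values. Alekseev and Torossian's conjecture \cite{AT} predicts the same structure for the part $\krv$ of weight $\geq2$ of the Kashiwara--Vergne Lie algebra.

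A positively graded Lie algebra is free if and only if all its finitely generated subalgebras are free. We settle the case of two generators, in all weights and depths, and deduce the centers and all centralizers. We do not prove the freeness conjectures themselves. For three or more generators we obtain only a result on the linearized equations in large weight. We begin with the known results and an example, and then give the definitions and the statements.

\subsection{Free subalgebras and period polynomial relations}

Let $\A=\Q\langle x,y\rangle$, and let $\LL\subset\A$ be the space of Lie polynomials without terms of degree one. The \emph{weight} of a word is its length, and its \emph{depth} is its degree in $y$. Unless we say otherwise, ``homogeneous'' refers to the weight. For $\psi\in\LL$, let $d_{\psi}$ be the derivation of $\A$ with $d_{\psi}(x)=0$ and $d_{\psi}(y)=[\psi,y]$. Up to a choice of sign, the Ihara bracket on $\LL$ is
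\[
\{\psi,\varphi\}\coloneqq d_{\psi}(\varphi)-d_{\varphi}(\psi)-[\psi,\varphi].
\]
It satisfies $[d_{\psi},d_{\varphi}]=d_{\{\psi,\varphi\}}$.

Brown \cite{BrownMTZ} proved that the Grothendieck--Teichm\"uller Lie algebra $\grt$ contains a free Lie algebra with one generator in each odd weight $\geq3$. The Deligne--Drinfeld conjecture, that the two are equal, was proved recently in \cite{OpenAI}; see also \cite{Wil,Hir}. The Lie algebra $\grt$ embeds in $\dmr$ \cite{Fur} and in $\krv$ \cite{AT}, and $\dmr$ embeds in $\krv$ (see \cite{SchKV,Ren}). These results describe a free subalgebra of each of the two Lie algebras, but they give no control over relations involving a possible solution outside $\grt$. As far as we know, even the triviality of the centers was open.

For the linearized double shuffle Lie algebra $\ls$, relations do exist. Put
\[
C_{i}\coloneqq\ad(x)^{i}(y)\qquad(i\geq0).
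\]
The elements $C_{2},C_{4},\dots$ form a basis of the depth one part of $\ls$. The quadratic relations among them, found by Ihara and Takao \cite{Iha}, are given by the even period polynomials of cusp forms for ${\rm SL}(2,\mathbb{Z})$ \cite{SchPoisson}. For instance, the polynomial $X^{2}Y^{2}(X^{2}-Y^{2})^{3}$ attached to the cusp form of weight $12$ gives
\begin{equation}
\{C_{2},C_{8}\}-3\{C_{4},C_{6}\}=0.\label{eq:IT}
\end{equation}

\subsection{An example of the main theorem: the elements $C_{2}$ and $C_{4}$}\label{subsec:example}

Put $z_{n}\coloneqq yx^{n}$, and let $\pi$ be the linear map that deletes the initial power of $x$ from each word. Then
\[
\pi(C_{2})=z_{0}-2z_{1}+z_{2},\qquad\pi(C_{4}-C_{2})=-2z_{1}+5z_{2}-4z_{3}+z_{4}.
\]
The lowest terms $z_{0}$ and $-2z_{1}$ have weights $1$ and $2$, whereas all terms of $C_{2}$ and $C_{4}-C_{2}$ have weight at least $3$. We will see that, because of this drop in weight, Ihara brackets become ordinary commutators on the lowest terms. Since $z_{0}$ and $z_{1}$ satisfy no relation, neither do $C_{2}$ and $C_{4}$.

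Here two things were needed: the non-homogeneous element $C_{4}-C_{2}$, and a drop of at least two in the weight of $C_{2}$. Our main task is to show that the defining equations allow such an argument for arbitrary solutions.

\subsection{The three Lie algebras}

Let
\[
\W\coloneqq\Q\oplus y\A=\Q\langle z_{0},z_{1},\dots\rangle.
\]
Every $\psi\in\A$ can be written uniquely as
\begin{equation}
\psi=\sum_{i\geq0}x^{i}\psi_{i}\qquad(\psi_{i}\in\W),\label{eq:expansion}
\end{equation}
and $\pi(\psi)=\sum_{i}\psi_{i}$. We write $(\psi\mid w)$ for the coefficient of a word $w$ in $\psi$. For $\kappa\in\{0,1\}$, we make $\W$ a graded cocommutative Hopf algebra by
\[
\Delta_{\kappa}(z_{n})=z_{n}\otimes1+1\otimes z_{n}+\kappa\sum_{i+j=n-1}z_{i}\otimes z_{j}.
\]

The \emph{double shuffle Lie algebra} $\dmr$ is spanned by the homogeneous $\psi\in\LL$ of weight $n\geq3$ such that
\[
\psi_{0}+\frac{1}{n}(\psi\mid x^{n-1}y)\,y^{n}
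\]
is primitive for $\Delta_{1}$. The \emph{linearized double shuffle Lie algebra} $\ls$ is spanned by the homogeneous $\psi\in\LL$ of weight $n\geq3$ such that $\psi_{0}$ is primitive for $\Delta_{0}$, and $(\psi\mid x^{n-1}y)=0$ if $n$ is even. These are the usual definitions with all words reversed; reversal only multiplies a homogeneous Lie polynomial by a sign. Both spaces are closed under the Ihara bracket \cite{Rac,Eca,BrownDepth}, and $\ls$ is bigraded by weight and depth.

Let $\tr:\A\to\A/[\A,\A]$ be the projection, and write $p=p_{x}x+p_{y}y$ for $p\in\LL$. The Lie algebra $\krv$ is spanned by the derivations
\[
u_{p,q}:\ x\mapsto[x,p],\quad y\mapsto[y,q],
\]
where $p,q\in\LL$ are homogeneous of the same weight $n\geq2$ and
\begin{equation}
[x,p]+[y,q]=0,\qquad\tr(p_{x}x+q_{y}y)\in\Q\cdot\tr\bigl((x+y)^{n}-x^{n}-y^{n}\bigr).\label{eq:KV}
\end{equation}
We have $u_{p,q}=d_{p-q}-\ad(p)$. If $d_{\chi}=\ad(c)$ with $\chi,c\in\LL$, then evaluation at $x$ and $y$ gives $c=\chi=0$. Hence $u_{p,q}\mapsto\psi\coloneqq p-q$ is a homomorphism to $(\LL,\{\,,\})$. It is injective, because $p=q$ implies $[x+y,p]=0$. We identify $\krv$ with its image. Since $\tr(p)=0$, the equations (\ref{eq:KV}) become
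\begin{equation}
[\psi,y]=[p,x+y],\qquad\tr(\psi_{y}y)\in\Q\cdot\tr\bigl((x+y)^{n}-x^{n}-y^{n}\bigr).\label{eq:KV2}
\end{equation}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $\g$ be one of $\dmr$, $\ls$ and $\krv$, and let $\widehat{\g}$ be its completion with respect to the weight. Then any two linearly independent elements of $\widehat{\g}$ freely generate a free Lie algebra under the Ihara bracket. More precisely, they satisfy no relation given by a nonzero Lie series.
\end{thm}

\begin{cor}\label{cor:main}
Let $\g$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item The centralizer of a nonzero element $\alpha\in\widehat{\g}$ is $\Q\alpha$. In particular, $\g$ has trivial center, and its solvable subalgebras have dimension at most one.
\item Two elements of the prounipotent group $\exp(\widehat{\g})$ either lie in a common one-parameter subgroup or generate a free group of rank two.
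\end{enumerate}
\end{cor}

By (\ref{eq:IT}), a subalgebra of $\ls$ with four generators need not be free. The next theorem shows that, for a bounded number of generators of bounded depth, such a failure requires a generator of small weight.

\begin{thm}\label{thm:large}
Let $k,r\geq1$, and put $m=\binom{k+r-1}{r}$. For $1\leq i\leq k$, let $\psi^{i}\in\ls$ be bihomogeneous of depth $r_{i}\leq r$ and of weight at least $(m+1)r_{i}$. Then the subalgebra of $\ls$ generated by $\psi^{1},\dots,\psi^{k}$ is free.
\end{thm}

The derivation $\partial$ and the operators $s_{\psi}$ used below go back to Racinet \cite{Rac}, and the corresponding action on the algebra $\W$ was studied by Enriquez and Furusho \cite{EF}. The idea of proving freeness by degenerating the Ihara bracket to the ordinary bracket appears in Deligne's work \cite{Del}, where the degeneration is $p$-adic and is applied to known generators. Our degeneration is in characteristic zero and applies to all solutions of the equations.

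\section{Proof of main theorem}

\subsection{Powers in a free algebra}

We use the following facts on free associative algebras \cite[Section 6.7]{Cohn}.
\begin{enumerate}
\item[(F1)] The nonzero homogeneous elements of $\A$, taken modulo scalars, form a free monoid. In particular, two commuting nonzero homogeneous elements are scalar multiples of powers of one homogeneous element.
\item[(F2)] Two elements of $\A$ that do not commute freely generate a free associative algebra.
\end{enumerate}
We call a homogeneous element a \emph{proper power} if it equals $\lambda B^{e}$, where $\lambda\in\Q^{\times}$, $e\geq2$, and $B\neq0$ is homogeneous of positive weight.

The rest of this subsection is needed only for $\krv$. We use the following result of Dicks \cite{Dicks} on algebras with one relation.
\begin{enumerate}
\item[(F3)] Let $B\neq0$ be homogeneous of positive weight. If there are no homogeneous $P,Q,R$ of positive weight with $B=PQ=QR$, then $\A/(B)$ has global dimension at most two.
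\end{enumerate}

\begin{prop}\label{prop:trace}
If $a\in\A$ is a proper power, then $\tr(a)\neq0$.
\end{prop}

\begin{proof}
Suppose that $\tr(B^{e})=0$ with $e\geq2$. In a free monoid, every nonempty word has a cyclic rotation which is a power of a Lyndon word, and no nonempty proper prefix of a Lyndon word is also a suffix. Since $\tr((PQ)^{e})=\tr((QP)^{e})$, by (F1) we may replace $B$, and enlarge $e$, so that $B$ satisfies the hypothesis of (F3).

Let $s$ be the weight of $B$. Write $\A_{t}$ for the part of $\A$ of weight $t$, and put $I=(B)$ and $\bar{\A}=\A/I$. The minimal free resolution of the trivial right $\bar{\A}$-module begins with
\[
\Q B\otimes\bar{\A}\longrightarrow\A_{1}\otimes\bar{\A}\longrightarrow\bar{\A}.
\]
By (F3), the first map is injective. In other words,
\begin{equation}
Bb\in\A_{1}I\quad\Longrightarrow\quad b\in I\qquad(b\in\A).\label{eq:inj}
\end{equation}

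Let $\rho$ be the linear map that moves the last letter of a word to the front. The element $B^{e}$ is fixed by $\rho^{s}$, so $\tr(B^{e})=0$ gives $\sum_{t=0}^{s-1}\rho^{t}(B^{e})=0$. For $0<t<s$ we have $\rho^{t}(B^{e})\in\A_{t}B^{e-1}\A_{s-t}$. Thus
\begin{equation}
B\cdot B^{e-1}\in\sum_{t=1}^{s-1}\A_{t}\,B\,\A_{(e-1)s-t}.\label{eq:rot}
\end{equation}
Choose a suffix $w$ of length $(e-2)s+1$ of a word occurring in $B^{e-1}$. Consider the linear map that sends a word $vw$ to $v$ and kills all words not ending in $w$. It sends $B^{e-1}$ to a nonzero element $b$ of weight $s-1$. For $t\leq s-1$, the length of $w$ is at most $(e-1)s-t$. Applying the map to (\ref{eq:rot}) therefore gives $Bb\in\A_{1}I$, and so $b\in I$ by (\ref{eq:inj}). This is impossible, since $I$ is zero in weight $s-1$.
\end{proof}

\subsection{Initial terms and the Ihara bracket}

For a nonzero $g\in\A$, let $\nu(g)$ be the lowest weight occurring in $g$, and put $\nu(0)=\infty$. Let $F\in\LL$, not necessarily homogeneous. If $\pi(F)\neq0$, the \emph{initial term} $\ini(F)\in\W$ is the component of $\pi(F)$ of lowest weight. We say that $F$ is \emph{dominant} if
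\[
\nu(\pi(F))<\nu(F).
\]

Put $\delta_{F}\coloneqq d_{F}-\ad(F)$. This derivation kills $y$, so it preserves $\W$. It raises weights by at least $\nu(F)$.

\begin{lem}\label{lem:bracket}
For $F,G\in\LL$, we have
\[
\pi(\{F,G\})=[\pi(F),\pi(G)]+\delta_{F}(\pi(G))-\delta_{G}(\pi(F)).
\]
\end{lem}

\begin{proof}
Put $s_{F}(g)=d_{F}(g)+gF$, so that $\{F,G\}=s_{F}(G)-s_{G}(F)$. For $w\in\W$ and $i\geq0$,
\[
s_{F}(x^{i}w)=x^{i}\bigl(Fw+\delta_{F}(w)\bigr).
\]
Hence $\pi(s_{F}(g))=\pi(F)\pi(g)+\delta_{F}(\pi(g))$ for all $g\in\A$, and the formula follows.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $F^{1},\dots,F^{l}\in\LL$ be dominant. If their initial terms freely generate a free Lie algebra under the commutator, then $F^{1},\dots,F^{l}$ freely generate a free Lie algebra under the Ihara bracket.
\end{prop}

\begin{proof}
Give a variable $X_{i}$ the degree $\nu(\pi(F^{i}))$. For a Lie polynomial $P$ in the $X_{i}$, let $P\{F\}$ be its value at the $F^{i}$ for the Ihara bracket, and let $P[\ini F]$ be its value at the $\ini(F^{i})$ for the commutator. We claim that, if $P$ is homogeneous of degree $e$, then
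\begin{equation}
\nu(P\{F\})>e,\qquad\nu\bigl(\pi(P\{F\})-P[\ini F]\bigr)>e.\label{eq:leading}
\end{equation}
For $P=X_{i}$, this is the hypothesis. Suppose that it holds for $P_{1}$ and $P_{2}$, of degrees $e_{1}$ and $e_{2}$, and let $P=[P_{1},P_{2}]$. The first inequality holds because the Ihara bracket is graded. If we apply Lemma \ref{lem:bracket} to $P_{1}\{F\}$ and $P_{2}\{F\}$, then the two terms containing $\delta$ involve only weights greater than $e_{1}+e_{2}$. This gives the second inequality, and the claim follows by linearity.

Now let $P\neq0$ be arbitrary, and let $P'$ be its component of lowest degree $e$. By (\ref{eq:leading}), the component of weight $e$ of $\pi(P\{F\})$ is $P'[\ini F]$, which is nonzero.
\end{proof}

\subsection{Initial terms of homogeneous solutions}

Let $\partial$ be the derivation of $\A$ with $\partial(x)=1$ and $\partial(y)=0$. It kills $\LL$, and $\partial(z_{n})=nz_{n-1}$. Applying it to (\ref{eq:expansion}), we get
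\begin{equation}
\partial(\psi_{i})=-(i+1)\psi_{i+1}\qquad(\psi\in\LL,\ i\geq0).\label{eq:partial}
\end{equation}
For a nonzero homogeneous $\psi\in\LL$ of weight $n$, let $d(\psi)$ be the largest $i$ with $\psi_{i}\neq0$. Since $\psi_{i}$ has weight $n-i$, we have
\[
\ini(\psi)=\psi_{d(\psi)},\qquad\nu(\pi(\psi))=n-d(\psi),\qquad\partial(\ini(\psi))=0.
\]
Recall that the $C_{i}$ freely generate a subalgebra of $\A$, and that every element of $\LL$ is a Lie polynomial in them.

\begin{lem}\label{lem:order}
The number $d(\psi)$ is the largest $i$ such that $C_{i}$ occurs in $\psi$.
\end{lem}

\begin{proof}
Since $C_{i}$ is the sum of $x^{i}y$ and of words with a smaller initial power of $x$, the number $d(\psi)$ is the largest $i$ such that $C_{i}$ occurs as the first letter of a word of $\psi$. Let $D$ be the derivation that counts the letters $C_{i}$. We use the following form of the Dynkin--Specht--Wever identity: on Lie polynomials, $D$ agrees with the linear map
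\[
C_{i_{1}}C_{i_{2}}\cdots C_{i_{r}}\longmapsto[\cdots[D(C_{i_{1}}),C_{i_{2}}],\dots,C_{i_{r}}].
\]
If no word of $\psi$ begins with $C_{i}$, then $D(\psi)=0$, so $C_{i}$ does not occur in $\psi$.
\end{proof}

The defining equations enter the proof of Theorem \ref{thm:main} through the next two propositions. In both, $\g$ is one of $\dmr$, $\ls$ and $\krv$.

\begin{prop}\label{prop:drop}
If $\psi\in\g$ is nonzero and homogeneous, then $d(\psi)\geq2$. In particular, $\psi$ is dominant.
\end{prop}

\begin{proof}
Let $\bar{\psi}$ be the component of $\psi$ of lowest depth $r\geq1$. Let $f(t_{0},\dots,t_{r})$ be its image under
\[
x^{k_{0}}yx^{k_{1}}\cdots yx^{k_{r}}\longmapsto t_{0}^{k_{0}}t_{1}^{k_{1}}\cdots t_{r}^{k_{r}}.
\]
Then
\begin{equation}
f(t_{0},t_{1},\dots,t_{r})=f(t_{1},\dots,t_{r},t_{0}).\label{eq:cyclic}
\end{equation}
Indeed, for $\g=\dmr$ or $\ls$, the element $\bar{\psi}$ lies in $\ls$, and (\ref{eq:cyclic}) is part of the dihedral symmetry of $\ls$ due to Goncharov and Ecalle \cite{Gon,Eca}; see \cite{BrownDepth} for both assertions. For $\g=\krv$, the terms of lowest depth in the first equation of (\ref{eq:KV2}) give $[\bar{\psi},y]=[\bar{p},x]$, where $\bar{p}$ is the component of $p$ of lowest depth. Thus $f(t_{0},\dots,t_{r})-f(t_{1},\dots,t_{r+1})$ is divisible by $t_{r+1}-t_{0}$, which gives (\ref{eq:cyclic}) (compare \cite{SchKV}).

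Put $u_{j}=t_{j-1}-t_{j}$ for $1\leq j\leq r$. The word $C_{i_{1}}\cdots C_{i_{r}}$ is sent to $u_{1}^{i_{1}}\cdots u_{r}^{i_{r}}$, so $f$ is a homogeneous polynomial in the $u_{j}$. On such polynomials, $\partial/\partial u_{j}$ equals
\[
D_{j}\coloneqq\frac{\partial}{\partial t_{0}}+\cdots+\frac{\partial}{\partial t_{j-1}}.
\]
Suppose that $d(\psi)\leq1$. By Lemma \ref{lem:order}, $D_{j}^{2}f=0$ for all $j$. For $i<j$, the operator $D_{j}-D_{i}$ is a cyclic shift of $D_{j-i}$, so (\ref{eq:cyclic}) gives $(D_{j}-D_{i})^{2}f=0$. Hence $D_{i}D_{j}f=0$ for all $i$ and $j$, and $f$ has degree at most one.

If $f$ has degree one, then it is a multiple of $t_{0}+\cdots+t_{r}$ by (\ref{eq:cyclic}), which is not a polynomial in the $u_{j}$. If $f$ is constant, then $\bar{\psi}$ is a multiple of $y^{r}$, which is not in $\LL$. Both cases are impossible.
\end{proof}

\begin{prop}\label{prop:power}
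If $\psi\in\g$ is nonzero and homogeneous, then $\ini(\psi)$ is not a proper power.
\end{prop}

\begin{proof}
Let $n$ be the weight of $\psi$, and put $d=d(\psi)$. If $(\psi\mid x^{n-1}y)\neq0$, then $\ini(\psi)$ is a multiple of $y$, and we are done. So we assume that this coefficient vanishes, that is, $\psi$ has no component of depth one. By (\ref{eq:partial}),
\[
\ini(\psi)=\frac{(-1)^{d}}{d!}\partial^{d}(\psi_{0}).
\]

Let $\g=\dmr$ or $\ls$. Then $\psi_{0}$ is primitive for $\Delta_{\kappa}$, with $\kappa=1$ or $0$ respectively. The identity
\[
(\partial\otimes1+1\otimes\partial)\sum_{i+j=l-1}z_{i}\otimes z_{j}=l\sum_{i+j=l-2}z_{i}\otimes z_{j}
\]
shows that $\partial$ is a coderivation for $\Delta_{\kappa}$. Hence $\ini(\psi)$ is primitive. Now $\W$ is the enveloping algebra of its Lie algebra of primitive elements, and the graded ring of its Poincar\'e--Birkhoff--Witt filtration is a domain. If $\ini(\psi)=\lambda B^{e}$ were a proper power, then every word of $B$ would begin with $y$, so $B\in\W$. The filtration degree of $\ini(\psi)$ would then be at least $e\geq2$, a contradiction.

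Let $\g=\krv$. The terms of depth one in the second equation of (\ref{eq:KV2}) show that $\tr(\psi_{y}y)=0$. The reversal of $\psi_{y}y$ is $(-1)^{n-1}\psi_{0}$, and both reversal and $\partial$ preserve $[\A,\A]$. Hence $\tr(\ini(\psi))=0$, and Proposition \ref{prop:trace} applies.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first consider linearly independent homogeneous elements $\psi,\varphi\in\g$, of weights $n\leq n'$. Both are dominant by Proposition \ref{prop:drop}. By Proposition \ref{prop:power} and (F1), their initial terms commute only if they are proportional. Therefore, if the initial terms are not proportional, then (F2) and Proposition \ref{prop:criterion} show that $\psi$ and $\varphi$ are free generators.

In the remaining case we may rescale $\varphi$ so that
\[
\ini(\psi)=\ini(\varphi)\eqqcolon a.
\]
Put $d=d(\psi)$ and $d'=d(\varphi)$, so that $n-d=n'-d'$. It is enough to show that $\psi$ and $F\coloneqq\varphi-\psi$ are free generators.

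Suppose that $n=n'$. Then $F$ is a nonzero homogeneous element of $\g$, and its initial term has larger weight than $a$. The first paragraph applies to $\psi$ and $F$.

Suppose that $n<n'$, so that $d<d'$. The element $\pi(F)$ has no component of weight at most $n-d$, and its component of weight $n-d+1$ is
\[
c\coloneqq\varphi_{d'-1}-\psi_{d-1}.
\]
By (\ref{eq:partial}),
\begin{equation}
\partial(c)=(d-d')a\neq0.\label{eq:c}
\end{equation}
Thus $c=\ini(F)$. Since $d\geq2$ by Proposition \ref{prop:drop}, we have
\[
\nu(\pi(F))=n-d+1<n=\nu(F),
\]
so $F$ is dominant. If $c$ commuted with $a$, then by (F1) it would be a scalar multiple of a power of $a$, because $a$ is not a proper power. As $\partial(a)=0$, this contradicts (\ref{eq:c}). Hence (F2) and Proposition \ref{prop:criterion} apply to $\psi$ and $F$. This finishes the homogeneous case.

Now let $\alpha,\beta\in\widehat{\g}$ be linearly independent. If their components of lowest weight are proportional, we subtract a multiple of $\alpha$ from $\beta$ so that these components have different weights. We may therefore assume that the components $\psi$ and $\varphi$ of lowest weight are linearly independent. Let $P$ be a nonzero Lie series in two variables, graded by the weights of $\psi$ and $\varphi$, and let $P'$ be its component of lowest degree $e$. The component of weight $e$ of $P\{\alpha,\beta\}$ is $P'\{\psi,\varphi\}$, which is nonzero by the homogeneous case.
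\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) follows at once, since $\dim\g\geq2$ and a free Lie algebra of rank two is not solvable. For (2), let $\alpha,\beta\in\widehat{\g}$ be linearly independent. By Theorem \ref{thm:main}, the completed free Lie algebra on $X,Y$ embeds in $\widehat{\g}$ by $X\mapsto\alpha$ and $Y\mapsto\beta$. By Magnus' theorem, $e^{X}$ and $e^{Y}$ generate a free group of rank two, and hence so do $\exp(\alpha)$ and $\exp(\beta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

The next lemma bounds the cancellation that can occur between components of different weights.

\begin{lem}\label{lem:euler}
Let $F=F^{1}+\cdots+F^{l}$, where $F^{j}\in\LL$ is nonzero and homogeneous of weight $n_{j}$, and $n_{1}<\cdots<n_{l}$. If $d(F^{1})\geq l$, then $F$ is dominant.
\end{lem}

\begin{proof}
Let $N$ be the operator that multiplies a word by its weight, and put $E=N-\partial$. For a homogeneous $\psi\in\LL$ of weight $n$, (\ref{eq:partial}) gives
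\[
E(\pi(\psi))=\sum_{i}(n-i)\psi_{i}+\sum_{i}i\psi_{i}=n\,\pi(\psi).
\]
Hence $\prod_{j=2}^{l}(E-n_{j})$ sends $\pi(F)$ to a nonzero multiple of $\pi(F^{1})$. Each factor lowers $\nu$ by at most one. Therefore
\[
\nu(\pi(F))\leq\nu(\pi(F^{1}))+l-1=n_{1}-d(F^{1})+l-1<n_{1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $\h=\bigoplus_{s}\h_{s}$ be the subalgebra in question, graded by depth. A nonzero bihomogeneous element $\psi\in\h_{s}$ has degree at least $ms$ in $x$. Hence some $C_{i}$ with $i\geq m$ occurs in it, and $d(\psi)\geq m$ by Lemma \ref{lem:order}.

The weight of a bracket of the generators depends only on the multiset of generators used. There are at most $\binom{k+s-1}{s}$ multisets of total depth $s$. Thus at most $m$ weights occur in $\h_{s}$ when $s\leq r$. By Lemma \ref{lem:euler}, every nonzero element of such an $\h_{s}$ is dominant. In particular, $\pi$ is injective on $\h_{s}$. So, for each subspace $U\subset\h_{s}$, the span $\ini(U)$ of the initial terms of the nonzero elements of $U$ has the same dimension as $U$.

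Let $\mathfrak{f}\subset\W$ be the free Lie algebra on $z_{0},z_{1},\dots$, which is the space of primitive elements for $\Delta_{0}$. It is stable under $\partial$, so $\pi(\ls)\subset\mathfrak{f}$ by (\ref{eq:partial}). We use the Shirshov--Witt theorem \cite[Chapter 2]{Reu} in the following form: a minimal homogeneous generating set of a graded subalgebra of $\mathfrak{f}$ generates it freely. Here $\mathfrak{f}$ is graded by depth.

By induction on $s\leq r$, we choose finite sets $S_{s}\subset\h_{s}$ with two properties. First, the subalgebra generated by $S_{1}\cup\cdots\cup S_{s}$ contains $\h_{1},\dots,\h_{s}$. Second, the initial terms of the elements of $S_{1}\cup\cdots\cup S_{s}$ are free generators of a subalgebra of $\mathfrak{f}$.

Suppose that $S_{1},\dots,S_{s-1}$ have been chosen. Let $\h'\subset\h$ be the subalgebra that they generate, and let $\mathfrak{f}'\subset\mathfrak{f}$ be the subalgebra generated by their initial terms. By (\ref{eq:leading}), we have $\mathfrak{f}'_{s}\subset\ini(\h'_{s})$. Proposition \ref{prop:criterion} shows that the two spaces have the same dimension, so they are equal. Choose $S_{s}\subset\h_{s}$ such that its initial terms form a basis of $\ini(\h_{s})$ modulo $\mathfrak{f}'_{s}$. Then $S_{s}$ is a basis of $\h_{s}$ modulo $\h'_{s}$, which gives the first property. The initial terms chosen so far form a minimal homogeneous generating set of the subalgebra that they generate, so the Shirshov--Witt theorem gives the second.

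Since $\h$ is generated in depth at most $r$, the set $S_{1}\cup\cdots\cup S_{r}$ generates $\h$. By Proposition \ref{prop:criterion}, it generates $\h$ freely.
\end{proof}

\section{Examples}

\subsection{The case of depth one}

\begin{example}
Let $0<i<j$. The elements $C_{2i}$ and $C_{2j}$ have the same initial term $a=z_{0}$, and $d(C_{2i})=2i$. The last case of the homogeneous argument in the proof of Theorem \ref{thm:main} gives $c=(2i-2j)z_{1}$, in agreement with (\ref{eq:c}) and Section \ref{subsec:example}. The element $C_{2}$ shows that the bound in Proposition \ref{prop:drop} is attained.
\end{example}

\begin{example}
For $k=4$ and $r=1$, the hypothesis of Theorem \ref{thm:large} says that the weights are at least $5$. This excludes only $C_{2}$, and (\ref{eq:IT}) shows that $C_{2}$ has to be excluded. Modulo $3$, the same relation reads $\{C_{2},C_{8}\}=0$. Thus Theorem \ref{thm:main} fails for the linearized equations in characteristic $3$.
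\end{example}

\subsection{The case of higher depth}

\begin{example}
Brown \cite{BrownDepth} attached to each nonzero even period polynomial of a cusp form a nonzero element of $\ls$ of depth four, called exceptional. By Theorem \ref{thm:main}, two linearly independent exceptional elements generate a free Lie algebra, and so do an exceptional element and any $C_{2i}$ with $i\geq1$. For $k=3$ and $r=4$, we have $m=15$. Hence any three elements chosen among the $C_{2i}$ of weight at least $17$ and the exceptional elements of weight at least $64$ generate a free subalgebra.
\end{example}

\begin{example}
Cyclic symmetry alone does not imply Proposition \ref{prop:power}. The element
\[
\psi=[C_{0},[C_{0},C_{2}]]+2[C_{1},[C_{0},C_{1}]]
\]
satisfies $[y,\psi]=[x,\ad(y)^{3}(C_{1})]$, and hence satisfies (\ref{eq:cyclic}). However, $\ini(\psi)=y^{3}$.
\end{example}

\end{document}
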